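\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{corr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{nttn}[thrm]{Notation}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand\A{\mathbb A}
\newcommand\Adown{\mathbb A^{<}}
\newcommand\tf[1]{\mathsf{#1}}
\newcommand\fa{\mathit{fa}}
\newcommand\pmss{\mathit{pmss}}
\newcommand\sort{\mathit{sort}}
\newcommand\nontriv{\mathit{nontriv}}
\newcommand\shift{\mathit{shift}}
\newcommand\dep{\mathit{dep}}
\newcommand\seq{\mathit{seq}}
\newcommand\inj{\mathit{in}}
\newcommand\act{{\cdot}}
\newcommand\limp{\Rightarrow}
\newcommand\hcent{\vdash^{\lambda}}
\newcommand\bcent{\vdash_{*}}
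\newcommand\tr[1]{\lfloor #1\rfloor}
\newcommand\Tr[1]{\lceil #1\rceil}
\newcommand\aux[1]{\llparenthesis #1\rrparenthesis}
\newcommand\den[1]{\llbracket #1\rrbracket}
\newcommand\hd{\tf{hd}}
\newcommand\tl{\tf{tl}}
\newcommand\Pair{\tf{Pair}}
\newcommand\Gen{\tf{Gen}}
\newcommand\Inv{\tf{Inv}}
\newcommand\Sym{\tf{Sym}}
\newcommand\Tm{\tf{Tm}}
\newcommand\gP{\tf g_{\tf P}}
\newcommand\GP{\tf G_{\tf P}}
\newcommand\gf{\tf g_{\tf f}}

\begin{document}

\title{Equivariance in higher-order logic:\\ a sound and complete translation of full permissive-nominal logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permissive-nominal logic (PNL) is a first-order logic with names and binders, in which truth is invariant under permuting names. Higher-order logic (HOL) has binders but no such symmetry. Dowek and Gabbay translated PNL without its symmetry into HOL, and conjectured that the symmetry cannot be translated without a blowup in size.

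We give a sound and complete translation of full PNL into HOL. It keeps their translation of terms, up to one extra argument per name sort, and their quadratic bound on size. It commutes with the connectives and quantifiers, and HOL needs no new rules or axioms. If unknowns have name or base sorts then the translation is complete even for standard models, so it remains faithful when extensionality, infinity and choice are added to HOL. A small variant has this property at all sorts.

We also show by a counterexample that the earlier translation is not complete, and we repair it. Finally we translate PNL with \emph{shift}-permutations. Here quantifiers are guarded, and we prove that translations of this shape cannot do without the guards.
\end{abstract}

\tableofcontents

\section{Introduction}

In permissive-nominal logic (PNL) \cite{DG12b} a name is a piece of data, called an \emph{atom}, and binding is an operation $[a]r$ on terms. In higher-order logic (HOL) a name is a variable and binding is $\lambda$-abstraction. The two logics are used to specify many of the same things, so one would like to embed the first in the second, sending $[a]r$ to a $\lambda$-abstraction.

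The obstacle is \emph{equivariance}. PNL derives $\tf P(a)\vdash\tf P(b)$, and more generally $\phi\vdash\pi\act\phi$ for every permutation $\pi$ of the atoms. Dowek and Gabbay \cite{DG11,DG12a} therefore translate only \emph{restricted} PNL, from which this principle is removed. In \cite[Subsection~9.2]{DG11} they hypothesise that HOL cannot simulate equivariance except by adding it at the cost of a blowup in size, they suggest that a $\nabla$-quantifier would help, and they leave open how to treat the non-finite permutation $\shift$.

This paper translates the whole logic. The results are as follows.
\begin{itemize}
\item Full PNL embeds soundly and completely in pure HOL (Theorem~\ref{thrm.main}). The translation is compositional, has quadratic size, and sends $\forall$ to an unguarded $\forall$.
\item Completeness holds for standard models, in which function types contain \emph{all} functions (Theorem~\ref{thrm.main} and Corollary~\ref{corr.box}). The strong forms of HOL used in proof assistants thus prove no additional translated sequents.
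\item The completeness theorem for restricted PNL stated in \cite[Theorem~8.12]{DG11} is false (Proposition~\ref{prop.counter}). Theorem~\ref{thrm.main} includes a corrected version.\footnote{Statement numbers refer to the preprint \cite{DG11}, and the counterexample is to the definitions given there.}
\item PNL with $\shift$ also embeds soundly and completely, once quantifiers are guarded (Theorem~\ref{thrm.shift}). Without guards this is impossible for any translation of the same shape (Proposition~\ref{prop.guards}).
\end{itemize}

\subsection{Some background on the translation}

Fix a list $D$ of the atoms mentioned in a sequent. The known translation of terms \cite{LV12,DGM10,DG11} makes each unknown a function of those atoms in $D$ that it may contain. This is Miller's \emph{raising} \cite{Mil92}. A permutation then just reorders arguments: $X$ becomes $X\,a\,b$ and $(a\ b)\act X$ becomes $X\,b\,a$. We add three things.

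First, every atom is $\lambda$-bound directly under the proposition-former. Instantiating a HOL quantifier can then never introduce an atom which the corresponding unknown is forbidden to contain.

Second, one extra variable $z$ stands for the infinite stream of atoms that the sequent does not mention. A derivation may need many of these, and symmetry under the permutations of $D$ alone is not enough (Remark~\ref{rmrk.factorial}). Transpositions of a stream have a short inductive definition in HOL, so invariance under all of them is a short proposition.

Third, we deal with \emph{exotic} functions \cite{DFH95}, which denote no term. HOL quantifiers range over these too. We show that every function of the atoms can be read back as a nominal term, in a way that commutes with permutations and with all the term constructors. Translated propositions cannot distinguish a function from its read-back, and completeness follows.

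\subsection{Map of the paper}

\begin{itemize}
\item Sections~\ref{sect.pnl} and~\ref{sect.hol} define the logics. We also introduce \emph{blanks}, which are auxiliary constants without free atoms.
\item Section~\ref{sect.trans} gives the counterexample, defines the translation, and proves soundness by an argument on derivations.
\item Section~\ref{sect.sem} builds the sets used in the model, and the read-back map. Section~\ref{sect.interp} interprets HOL in these sets.
\item Section~\ref{sect.complete} proves completeness, and Section~\ref{sect.shift} finishes the treatment of $\shift$.
\item Appendix~\ref{sect.app} proves the two facts about term models of PNL that we use.
\end{itemize}

\section{Permissive-nominal logic}
\label{sect.pnl}

Apart from blanks, the definitions in this section are those of \cite{DG11,DG12b}. We treat three logics together: \textbf{restricted PNL}, \textbf{full PNL}, and \textbf{PNL with shift}.

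\subsection{Syntax}

\begin{defn}
A \textbf{signature} has finitely many \textbf{name sorts} $\nu$ (at least one), \textbf{base sorts} $\tau$, \textbf{term-formers} $\tf f:(\alpha)\tau$ and \textbf{proposition-formers} $\tf P:\alpha$. Here $\alpha$ ranges over the \textbf{sorts}
\[
\alpha::=\nu\mid\tau\mid(\alpha,\dots,\alpha)\mid[\nu]\alpha .
\]
Each $\nu$ has its own set $\A_\nu$ of \textbf{atoms}, labelled bijectively by the integers. Let $\A$ be the set of all atoms and $\Adown$ the set of atoms with negative label. A \textbf{permission set} is a set of atoms that differs from $\Adown$ in finitely many elements. For each sort $\alpha$ and permission set $S$ there is a countable infinity of \textbf{unknowns} $X$ with $\sort(X)=\alpha$ and $\pmss(X)=S$.
\end{defn}

\begin{defn}
A \textbf{finite permutation} is a sort-preserving bijection $\pi$ of $\A$ for which $\nontriv(\pi)=\{a\mid\pi(a)\neq a\}$ is finite. The bijection $\shift_\nu$ adds $1$ to the label of each atom of sort $\nu$ and fixes the other atoms.

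In restricted and full PNL, \textbf{permutation} means finite permutation. In PNL with shift it means an element of the group generated by the finite permutations and the $\shift_\nu$. In each case permutations map permission sets to permission sets.
\end{defn}

\begin{lemm}
\label{lemm.extend}
Suppose $\pi$ is a permutation, $S\subseteq\A$, and $j:S\to\A$ is a sort-preserving injection that agrees with $\pi$ on all but finitely many atoms of $S$. Then $j$ is the restriction of $\pi'\circ\pi$ for some finite $\pi'$ with $\nontriv(\pi')\subseteq\pi(S)\cup j(S)$.
\end{lemm}
\begin{proof}
The injection $i=j\circ\pi^{-1}$ on $\pi(S)$ moves only a finite set $C$ of atoms, and $i(C)$ is disjoint from $\pi(S)\setminus C$. Extend $i|_C$ to a sort-preserving permutation $\pi'$ of $C\cup i(C)$.
\end{proof}

\begin{defn}
\textbf{Terms} and \textbf{propositions} are the well-sorted expressions of the grammar
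\[
r::=a\mid\pi\act X\mid\tf f(r)\mid(r,\dots,r)\mid[a]r\mid *_\alpha
\qquad\qquad
\phi::=\bot\mid\phi\limp\phi\mid\tf P(r)\mid\forall X.\phi .
\]
Thus $\pi\act X:\sort(X)$, and $[a]r:[\nu]\alpha$ when $a\in\A_\nu$ and $r:\alpha$. We write $X$ for $\mathit{id}\act X$ and define the other connectives classically. The constant $*_\alpha:\alpha$ is a \textbf{blank}. PNL proper is the part of this syntax without blanks.
\end{defn}

\subsection{Permutation, $\alpha$-equivalence and substitution}

Permutations act on syntax by $\pi\act a=\pi(a)$, \ $\pi\act(\pi'\act X)=(\pi\circ\pi')\act X$, \ $\pi\act[a]r=[\pi(a)]\pi\act r$ and $\pi\act *_\alpha=*_\alpha$. They commute with all other constructors, including $\forall X$. \textbf{Free atoms} are given by
\[
\fa(a)=\{a\},\quad \fa(\pi\act X)=\pi(\pmss(X)),\quad \fa([a]r)=\fa(r)\setminus\{a\},\quad \fa(*_\alpha)=\varnothing,
\]
and by unions in the other cases.

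We identify syntax up to \textbf{$\alpha$-equivalence}. This is the least congruence such that $[a]r=[b](b\ a)\act r$ if $b\notin\fa(r)$; \ $\pi\act X=\pi'\act X$ if $\pi$ and $\pi'$ agree on $\pmss(X)$; and a bound unknown may be renamed to a fresh one with the same sort and permission set.

Write $r:X$ when $r:\sort(X)$ and $\fa(r)\subseteq\pmss(X)$. A \textbf{substitution} $\theta$ assigns terms $\theta(X):X$ to finitely many unknowns. It acts by $(\pi\act X)\theta=\pi\act\theta(X)$. It avoids capture by $\forall$, but $([a]r)\theta=[a](r\theta)$ for every $a$. We use the following standard facts, each an induction on syntax:
\[
\fa(\pi\act r)=\pi(\fa(r)),\qquad (\pi\act r)\theta=\pi\act(r\theta),\qquad \fa(r\theta)\subseteq\fa(r),
\]
and $\pi\act r=\pi'\act r$ if and only if $\pi$ and $\pi'$ agree on $\fa(r)$.

\subsection{Sequents and derivability}

\begin{defn}
A \textbf{sequent} is a pair of finite sets of propositions. The rules are in Figure~\ref{fig.rules}; restricted PNL allows only $\pi=\mathit{id}$ in (Ax). Write $\Phi\bcent\Psi$ if the sequent has a derivation, and $\Phi\vdash\Psi$ if it has a derivation without blanks. So $\vdash$ is ordinary derivability in whichever of the three logics is under discussion.
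\end{defn}

\begin{figure}[t]
\[
\begin{array}{c@{\qquad}c}
\dfrac{}{\Phi,\phi\vdash\pi\act\phi,\Psi}\ (\mathrm{Ax})
&
\dfrac{}{\Phi,\bot\vdash\Psi}\ (\bot\mathrm L)
\\[3ex]
\dfrac{\Phi\vdash\phi,\Psi\qquad\Phi,\psi\vdash\Psi}{\Phi,\phi\limp\psi\vdash\Psi}\ ({\limp}\mathrm L)
&
\dfrac{\Phi,\phi\vdash\psi,\Psi}{\Phi\vdash\phi\limp\psi,\Psi}\ ({\limp}\mathrm R)
\\[3ex]
\dfrac{\Phi,\phi[X{:=}r]\vdash\Psi\qquad(r:X)}{\Phi,\forall X.\phi\vdash\Psi}\ (\forall\mathrm L)
&
\dfrac{\Phi\vdash\phi,\Psi\qquad(X\text{ not free in }\Phi,\Psi)}{\Phi\vdash\forall X.\phi,\Psi}\ (\forall\mathrm R)
\end{array}
\]
\caption{The rules of PNL}
\label{fig.rules}
\end{figure}

\begin{lemm}
\label{lemm.blanks}
In restricted and in full PNL, if $\Phi$ and $\Psi$ contain no blanks and $\Phi\bcent\Psi$, then $\Phi\vdash\Psi$.
\end{lemm}
\begin{proof}
Write out a derivation using representatives, together with derivations of the $\alpha$-equivalences it uses. This is a finite object. Let $C$ be a finite set containing each atom written in it, each atom moved by one of its permutations, and each atom at which one of its permission sets differs from $\Adown$. For each $\alpha$ choose a new unknown $Z_\alpha:\alpha$ with permission set $S=\Adown\setminus C$. Let $r^\circ$ be $r$ with each $*_\alpha$ replaced by $Z_\alpha$, and similarly for propositions.

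Every permutation that occurs fixes $S$ pointwise, so $\pi\act Z_\alpha=Z_\alpha$. Hence $(\text{-})^\circ$ commutes with the permutations and substitutions that occur. Also $\fa(r^\circ)\subseteq\fa(r)\cup S$. So side-conditions $b\notin\fa(r)$ are preserved because $b\in C$, and side-conditions $r:X$ are preserved because $S\subseteq\pmss(X)$. Freshness conditions on unknowns are preserved because the $Z_\alpha$ are new. The result is a derivation of the same sequent without blanks.
\end{proof}

\begin{rmrk}
For these two logics, assuming the signature finite loses nothing. Any sequent lies in a finite subsignature. In a derivation over a larger signature, replace each outermost subterm headed by a foreign term-former with a blank, restrict permutations and permission sets to the remaining name sorts, and apply Lemma~\ref{lemm.blanks}.

Lemma~\ref{lemm.blanks} fails for PNL with shift; see Section~\ref{sect.shift}.
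\end{rmrk}

\section{HOL syntax, derivability and models}
\label{sect.hol}

\begin{defn}
HOL \textbf{types} are $\beta::=o\mid\mu\mid(\beta,\dots,\beta)\mid\beta\to\beta$, where $\mu$ ranges over base types other than $o$. \textbf{Terms} are simply-typed $\lambda$-terms with tuples and constants, taken up to $\alpha\beta$-equivalence. The constants include $\bot:o$, \ ${\limp}:o\to o\to o$, and $\forall_\beta:(\beta\to o)\to o$.

Derivability $\Xi\hcent\Xi'$ between finite sets of terms of type $o$ is given by the rules of Figure~\ref{fig.rules}, with no $\pi$ in (Ax) and any term of the right type in ($\forall$L), together with cut.\footnote{This is the system of \cite[Section~3]{DG11}, with $\beta$-conversion and cut made explicit. On the eliminability of cut in type theory see \cite{And71}; we do not use it.} Weakening is admissible. We assume neither $\eta$ nor extensionality. Write $t\doteq u$ for Leibniz equality $\forall Q.(Q\,t\limp Q\,u)$.
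\end{defn}

\begin{defn}
\label{defn.holmodel}
A \textbf{model} gives a nonempty set $M_\beta$ for each type and a value for each constant. We require that $M_o=\{0,1\}$, that $M_{(\beta_1,\dots,\beta_n)}$ \emph{contains} $\prod_iM_{\beta_i}$, and that $M_{\beta\to\beta'}$ \emph{contains} every function from $M_\beta$ to $M_{\beta'}$. Any additional element of $M_{\beta\to\beta'}$ returns a fixed default value when applied.

Under a valuation $\varrho$, an abstraction $\lambda x.t$ denotes the function $v\mapsto\den t_{\varrho[x:=v]}$, a tuple denotes a tuple, and the logical constants have their usual meanings. The model is \textbf{standard} when all the containments are equalities.
\end{defn}

The usual inductions show that $\beta$-equivalent terms have equal denotations, and that derivable sequents hold in every model under every valuation.

\section{The translation from PNL to HOL, and its soundness}
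\label{sect.trans}

\subsection{Why the atoms must be bound}

For a list of atoms $D$, write $D_X$ for the sublist of those in $\pmss(X)$. The translation of \cite[Definition~4.3]{DG11} regards atoms as HOL variables. It sends $\pi\act X$ to $X$ applied to $\pi(D_X)$, \ $[a]$ to $\lambda a$, and $\tf f$ and $\tf P$ to constants $\gf$ and $\gP$, and it commutes with everything else. The list $D$ is subject to a \emph{capture typing} condition, which is vacuous when there are no abstractions and all permutations are the identity.

\begin{prop}
\label{prop.counter}
Let $a\in\A_\nu$, \ $\tf P:(\nu,\nu)$, \ $\sort(X)=\nu$ and $a\notin\pmss(X)$. The sequent
\[
\forall X.\tf P(X,a)\ \vdash\ \tf P(a,a)
\]
is derivable in none of the three logics. Its translation according to \cite{DG11} is derivable in HOL, for every $D$.
\end{prop}
\begin{proof}
A PNL derivation would consist of uses of ($\forall$L) and one axiom, with $\pi\act\tf P(r,a)=\tf P(a,a)$ for some $r:X$. Then $\pi(a)=a$ and so $r=a$, which contradicts $r:X$. The translation is $\forall X.\,\gP(X\,D_X,a)\hcent\gP(a,a)$. To derive it, instantiate $X$ with $\lambda D_X.a$.
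\end{proof}

So \cite[Theorem~8.12]{DG11} does not hold as stated. Its proof uses the second part of \cite[Lemma~8.4]{DG11}, according to which renaming the value of a single variable preserves truth. If $\tf P$ is interpreted as inequality, then $\gP(X,a)$ is a counterexample to that lemma.

\subsection{Translation of terms}

\begin{nttn}
Fix a finite list $D$ of distinct atoms, and put
\[
R=\Adown\setminus D\qquad\text{and}\qquad B=D\cup R .
\]
Let $D_\nu$ be the sublist of atoms of sort $\nu$ and $n_\nu$ its length. Enumerate $B\cap\A_\nu$ as $b^\nu_0,b^\nu_1,\dots$, listing first $D_\nu$ and then $R\cap\A_\nu$ by decreasing label. We omit $\nu$ when it is clear.

For each permutation $\pi$ and each $\nu$ there is an integer $c$ such that $\pi(b_j)=b_{j+c}$ for all large $j$. If $\pi$ is finite then $c=0$.
\end{nttn}

\begin{defn}
Call $X$ \textbf{regular} when $\pmss(X)=D_X\cup R$. Say $D$ \textbf{covers} a blank-free term, proposition or sequent, given by representatives, when:
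\begin{itemize}
\item every atom written as a term or in an abstraction is in $D$;
\item every unknown, free or bound, is regular; and
\item each subterm $\pi\act X$ satisfies $\pi(\pmss(X))\subseteq B$, and also $\nontriv(\pi)\subseteq D$ if $\pi$ is finite.
\end{itemize}
\end{defn}

These conditions require finitely many atoms to be in $D$, so every blank-free sequent is covered by some list.

\begin{defn}
Translate sorts to types by $\tr\nu=\mu_\nu$, \ $\tr\tau=\mu_\tau$, \ $\tr{(\alpha_1,\dots,\alpha_n)}=(\tr{\alpha_1},\dots,\tr{\alpha_n})$ and $\tr{[\nu]\alpha}=\mu_\nu\to\tr\alpha$.

Atoms of sort $\nu$ are HOL variables of type $\mu_\nu$. For each $\nu$ take one more variable $z_\nu:\mu_\nu$, and let $\vec z$ list these. For a list of variables $L$, write $L\to\beta$ for the type of $\lambda L.t$ where $t:\beta$. Each regular unknown $X$ is a HOL variable of type $D_X\vec z\to\tr{\sort(X)}$. The non-logical constants are
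\[
\gf:\tr\alpha\to\mu_\tau,\qquad
\gP:(D\vec z\to\tr\alpha)\to o,\qquad
\hd,\tl:\mu_\nu\to\mu_\nu,\qquad
\langle\text{-},\text{-}\rangle:\mu_\nu\to\mu_\nu\to\mu_\nu
\]
for each $\tf f:(\alpha)\tau$, each $\tf P:\alpha$ and each $\nu$. Write $u_{(j)}$ for $\hd(\tl^ju)$. Write $\langle t_1,\dots,t_m,u\rangle$ for $\langle t_1,\langle\dots\langle t_m,u\rangle\dots\rangle\rangle$, which is $u$ if $m=0$.

We also reserve a variable $y_\alpha:\tr\alpha$ for each sort, which is never bound or substituted for.
\end{defn}

\begin{defn}
\label{defn.env}
An \textbf{environment} $\rho$ maps each $a\in\A_\nu$ to a HOL term of type $\mu_\nu$. We require that these terms have finitely many free variables in total, and that for each $\nu$ there is an integer $c_\nu(\rho)$, necessarily unique, with
\[
\rho(b^\nu_j)=(z_\nu)_{(j+c_\nu(\rho))}\quad\text{for all large }j .
\]
If $\rho$ is an environment then so are $\rho\pi=\rho\circ\pi$ and the update $\rho[a{:=}x]$. Let $m\geq n=n_\nu$ be least such that the displayed equation holds for all $j\geq m$, and put
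\[
\rho[R_\nu]=\langle\rho(b_n),\dots,\rho(b_{m-1}),\ \tl^{m+c_\nu(\rho)}z_\nu\rangle .
\]
For restricted PNL put $\rho[R_\nu]=z_\nu$ instead. Let $\rho[R]$ list the $\rho[R_\nu]$.

The \textbf{standard environment} $\rho_0$ maps each atom in $D$ to itself, $b^\nu_{n+j}$ to $(z_\nu)_{(j)}$, and atoms of $\A_\nu\setminus B$ to $y_\nu$. Thus $c_\nu(\rho_0)=-n_\nu$ and $\rho_0[R]=\vec z$.
\end{defn}

\begin{defn}
\label{defn.terms}
Translate covered terms by
\[
\begin{gathered}
\tr a=a\qquad \tr{\tf f(r)}=\gf\,\tr r\qquad \tr{(r_1,\dots,r_n)}=(\tr{r_1},\dots,\tr{r_n})\qquad \tr{[a]r}=\lambda a.\tr r
\\
\tr{\pi\act X}=X\ \ (\rho_0\pi)(D_X)\ \ (\rho_0\pi)[R] .
\end{gathered}
\]
\end{defn}

If $\pi$ is finite then the last clause is simply $\tr{\pi\act X}=X\ \pi(D_X)\ \vec z$. So without shift this is the translation of terms in \cite{DG11}, with each $z_\nu$ playing the part of one spare atom.

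\subsection{Translation of propositions}

\begin{defn}
Let $\Pair$ be the conjunction, over all $\nu$, of
\[
(\lambda x\,s.\,\hd\langle x,s\rangle)\doteq(\lambda x\,s.\,x),\qquad
(\lambda x\,s.\,\tl\langle x,s\rangle)\doteq(\lambda x\,s.\,s),\qquad
(\lambda s.\langle\hd\,s,\tl\,s\rangle)\doteq(\lambda s.\,s).
\]
\end{defn}

These are the laws of a J\'onsson--Tarski algebra \cite{JT61}. They let us view $u:\mu_\nu$ as the stream $u_{(0)},u_{(1)},\dots$. Referring to an atom by its position in a stream is in the spirit of de Bruijn indices \cite{dB72}.

Define abstraction over a pattern by $\lambda\langle z\rangle.t=\lambda z.t$ and $\lambda\langle x,L\rangle.t=\lambda w.(\lambda x.\lambda\langle L\rangle.t)(\hd\,w)(\tl\,w)$, with $w$ fresh. Then
\[
(\lambda\langle x_0,\dots,x_{n-1},z\rangle.t)\,u=t[x_0{:=}u_{(0)},\dots,x_{n-1}{:=}u_{(n-1)},\,z{:=}\tl^nu].
\]

\begin{defn}
\label{defn.sym}
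For $K:D\vec z\to\tr\alpha$ and $p:\mu_\nu\to\mu_\nu$, define:
\begin{align*}
K\triangleleft_\nu p&=\lambda D\vec z.\ (\lambda\langle D_\nu,z_\nu\rangle.\,K\,D\,\vec z)\ (p\,\langle D_\nu,z_\nu\rangle)
\\
\tf{sw}&=\lambda s.\langle s_{(1)},s_{(0)},\tl^2s\rangle
\\
\tf{lift}&=\lambda q\,s.\langle\hd\,s,\ q\,(\tl\,s)\rangle
\\
\Gen_\nu\,p&=\forall W.\ W\,\tf{sw}\limp\underline{W\,\tl\limp{}}\ (\forall q.\,W\,q\limp W(\tf{lift}\,q))\limp W\,p
\\
\Inv\,Q&=\textstyle\bigwedge_\nu\forall p\,K.\ \Gen_\nu\,p\limp(Q\,K\Leftrightarrow Q\,(K\triangleleft_\nu p))
\\
\Sym&=\lambda g\,K.\ \Pair\limp\forall Q.\ \Inv\,Q\limp(\forall K'.\,g\,K'\limp Q\,K')\limp Q\,K .
\end{align*}
The underlined premise is present only for PNL with shift.
\end{defn}

So $K\triangleleft_\nu p$ rearranges the arguments of $K$ by $p$. Given $\Pair$, the predicate $\Sym\,g$ is the least invariant predicate containing $g$.

\begin{defn}[The translation]
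\label{defn.props}
Let $\GP=\gP$ for restricted PNL, and $\GP=\Sym\ \gP$ for the other two logics. Translate covered propositions by
\[
\boxed{\ \Tr{\tf P(r)}=\GP\,(\lambda D\vec z.\tr r)\qquad
\Tr\bot=\bot\qquad
\Tr{\phi\limp\psi}=\Tr\phi\limp\Tr\psi\qquad
\Tr{\forall X.\phi}=\forall X.\Tr\phi\ }
\]
\end{defn}

\begin{rmrk}
\label{rmrk.size}
Fix the signature, count each variable as one symbol, and ignore type annotations. As written, $\Sym$ is a closed term of size $O(|D|+1)$. So in restricted and full PNL a proposition of size $N$ has a translation of size $O(N(|D|+1))$, even with all abbreviations expanded. The translation of \cite{DG11} has the same bound.
\end{rmrk}

Let $\approx$ be the least congruence on HOL terms such that $\hd\langle t,u\rangle\approx t$, \ $\tl\langle t,u\rangle\approx u$ and $\langle\hd\,u,\tl\,u\rangle\approx u$. For restricted PNL, in the rest of this section read $\approx$ as equality and omit the hypothesis $\Pair$.

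\begin{lemm}
\label{lemm.approx}
If $\xi\approx\chi$ then $\Pair,\xi\hcent\chi$.
\end{lemm}
\begin{proof}
By cut it suffices to treat one step. This relates $C[l\,\vec u]$ and $C[l'\,\vec u]$, where $l\doteq l'$ is a conjunct of $\Pair$ and the context $C$ may bind variables of $\vec u$. The terms $l$ and $l'$ are closed. So we can instantiate the Leibniz equality with $\lambda k.C[k\,\vec u]$ for one direction, and with $\lambda k.\neg C[k\,\vec u]$ for the other.
\end{proof}

\begin{xmpl}
With one name sort and $D=[a,b]$, the sequent $\tf P(a)\vdash\tf P(b)$ of full PNL translates to $\Sym\,\gP\,(\lambda a\,b\,z.a)\hcent\Sym\,\gP\,(\lambda a\,b\,z.b)$. This is derivable because $(\lambda a\,b\,z.a)\triangleleft\tf{sw}\approx\lambda a\,b\,z.b$.
\end{xmpl}

\subsection{Terms that are not covered}

A derivation of a covered sequent may use terms that are not covered. We extend the translation to these without enlarging $D$.

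\begin{defn}
For any term $r$ and environment $\rho$ define $\aux r_\rho$ by
\[
\begin{gathered}
\aux a_\rho=\rho(a)\qquad
\aux{\tf f(r)}_\rho=\gf\,\aux r_\rho\qquad
\aux{(r_1,\dots,r_n)}_\rho=(\aux{r_1}_\rho,\dots,\aux{r_n}_\rho)\qquad
\aux{*_\alpha}_\rho=y_\alpha
\\
\aux{[a]r}_\rho=\lambda x.\aux r_{\rho[a:=x]}\quad(x\text{ fresh})\qquad
\aux{\pi\act X}_\rho=\begin{cases}X\ (\rho\pi)(D_X)\ (\rho\pi)[R]&X\text{ regular}\\ y_{\sort(X)}&\text{otherwise.}\end{cases}
\end{gathered}
\]
Put $K_r=\lambda D\vec z.\aux r_{\rho_0}$. If the bound unknowns of $\phi$ are regular, define $\aux\phi$ by $\aux{\tf P(r)}=\GP\,K_r$, commuting with $\bot$, $\limp$ and $\forall$.
\end{defn}

\begin{lemm}
\label{lemm.aux}
\begin{enumerate}
\item $\aux{\pi\act r}_\rho=\aux r_{\rho\pi}$.
\item $\aux r_\rho$ depends only on the restriction of $\rho$ to $\fa(r)$. Each of its free variables is a $z_\nu$, a $y_\alpha$, an unknown of $r$, or a free variable of $\rho(a)$ for some $a\in\fa(r)$.
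\item $\aux r_\rho$ and $\aux\phi$ respect $\alpha$-equivalence.
\item Let $\sigma$ be a HOL substitution for variables of the types $\mu_\nu$. Suppose that
\begin{enumerate}
\item[(i)] $\rho(a)\sigma\approx\rho'(a)$ for every $a\in\fa(r)$, and
\item[(ii)] $(\tl^{m+c_\nu(\rho)}z_\nu)\sigma\approx\tl^{m+c_\nu(\rho')}z_\nu$ for every $\nu$ and all large $m$. For restricted PNL suppose instead that $z_\nu\sigma=z_\nu$.
\end{enumerate}
Then $\aux r_\rho\,\sigma\approx\aux r_{\rho'}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Parts 1 and 2 are inductions on representatives. For abstraction in part~1, use $\rho[\pi(a){:=}x]\circ\pi=(\rho\pi)[a{:=}x]$. For a regular $X$ in part~2, the arguments of $X$ depend only on the values of $\rho\pi$ on $D_X\cup R=\pmss(X)$.

For part 3, suppose $b\notin\fa(r)$. Then $\rho[b{:=}x]\circ(b\ a)$ and $\rho[a{:=}x]$ agree on $\fa(r)$, so parts 1 and 2 give $\aux{[b](b\ a)\act r}_\rho=\aux{[a]r}_\rho$. The other two clauses of $\alpha$-equivalence are immediate.

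Part 4 is an induction on $r$, with two cases of interest.
\begin{itemize}
\item \emph{The case $[a]r$.} Choose $x$ fresh for $\rho$, $\rho'$ and $\sigma$. Then $\rho[a{:=}x]$ and $\rho'[a{:=}x]$ satisfy the hypotheses for $r$.
\item \emph{The case $\pi\act X$ with $X$ regular.} The environments $\rho\pi$ and $\rho'\pi$ satisfy (i) on $\pmss(X)$. They satisfy (ii) because composing with $\pi$ adds the same integer to $c_\nu(\rho)$ and $c_\nu(\rho')$. By the law $\langle\hd\,u,\tl\,u\rangle\approx u$, increasing $m$ in Definition~\ref{defn.env} does not change the term up to $\approx$. So write $(\rho\pi)[R_\nu]$ and $(\rho'\pi)[R_\nu]$ with the same large $m$, and compare their entries by (i) and their tails by (ii). For restricted PNL both are $z_\nu$.\qedhere
\end{itemize}
\end{proof}

For a PNL substitution $\theta$, let $\hat\theta$ be the HOL substitution that maps each regular $X$ in the domain of $\theta$ to $\lambda D_X\vec z.\aux{\theta(X)}_{\rho_0}$. By Lemma~\ref{lemm.aux}(2), no atom and no $z_\nu$ is free in $\hat\theta(X)$.

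\begin{lemm}
\label{lemm.inst}
If $D$ covers $r$ and $\phi$ then $\aux{r\theta}_{\rho_0}\approx\tr r\hat\theta$ and $\aux{\phi\theta}\approx\Tr\phi\hat\theta$.
\end{lemm}
\begin{proof}
By induction on $r$ and $\phi$.
\begin{itemize}
\item \emph{The case $\pi\act X$.} If $X$ is not in the domain of $\theta$ then the two sides are equal by definition. Otherwise let $s=\theta(X)$ and $\rho'=\rho_0\pi$. By $\beta$-conversion $\tr{\pi\act X}\hat\theta=\aux s_{\rho_0}\sigma$, where $\sigma=[D_X{:=}\rho'(D_X),\ \vec z{:=}\rho'[R]]$. We check the hypotheses of Lemma~\ref{lemm.aux}(4), noting that $\fa(s)\subseteq D_X\cup R$. Condition (i) on $D_X$ is immediate. Condition (i) on $R$ and condition (ii) say
\[
\rho'[R_\nu]_{(j)}\approx\rho'(b_{n+j})\qquad\text{and}\qquad \tl^{m-n}\rho'[R_\nu]\approx\tl^{m+c_\nu(\rho')}z_\nu ,
\]
and these follow from the projection laws. (For restricted PNL the conditions hold because $\pi$ fixes $R$ and $\sigma$ fixes $\vec z$.) Hence $\aux s_{\rho_0}\sigma\approx\aux s_{\rho_0\pi}=\aux{\pi\act s}_{\rho_0}$.
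\item \emph{The case $[a]r$, where $a\in D$.} Using Lemma~\ref{lemm.aux}(4) with $\sigma=[a{:=}x]$,
\[
\aux{[a](r\theta)}_{\rho_0}\approx\lambda x.(\aux{r\theta}_{\rho_0}[a{:=}x])=\lambda a.\aux{r\theta}_{\rho_0}\approx\lambda a.(\tr r\hat\theta)=(\lambda a.\tr r)\hat\theta .
\]
The last step holds because $a$ is not free in any $\hat\theta(X)$.
\end{itemize}
For $\tf P(r)$, the substitution $\hat\theta$ passes under $\lambda D\vec z$ for the same reason. For $\forall X.\phi$ take $X$ fresh for $\theta$. The remaining cases are immediate.
\end{proof}

\subsection{Soundness of the translation}

\begin{prop}[Equivariance]
\label{prop.equivar}
Work in full PNL or PNL with shift. Suppose the bound unknowns of $\phi$ are regular, and $\fa(\phi)\cup\fa(\pi\act\phi)\subseteq B$. Then $\Pair\hcent\aux\phi\Leftrightarrow\aux{\pi\act\phi}$.
\end{prop}
\begin{proof}
Both $\pi$ and $\aux{\text{-}}$ commute with $\bot$, $\limp$ and $\forall$, so it suffices to treat $\phi=\tf P(r)$. Write $r\sim r'$ for $\Pair\hcent\GP\,K_r\Leftrightarrow\GP\,K_{r'}$. This is an equivalence relation. We enlarge the class of permutations in three steps, always for an arbitrary $r$ with $\fa(r)\subseteq B$.

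\emph{Step 1: generators.} Fix $\nu$. To the swapping $\pi=(b_i\ b_{i+1})$ associate the HOL term $p=\tf{lift}^i\,\tf{sw}$. If shift is present then Lemma~\ref{lemm.extend}, applied to $\shift_\nu^{-1}$, gives a permutation $s_\nu$ that maps every $b_j$ to $b_{j+1}$ and fixes the atoms of other sorts. To $\pi=s_\nu$ associate $p=\tl$.

In either case $\hcent\Gen_\nu\,p$. Write $\pi(b_j)=b_{\kappa(j)}$. Then for any $u$,
\[
(p\,u)_{(j)}\approx u_{(\kappa(j))}\ \text{ for all }j,\qquad \tl^m(p\,u)\approx\tl^{\kappa(m)}u\ \text{ for all large }m .
\]
This is clear for $\tl$, and follows by induction on $i$ for $\tf{lift}^i\,\tf{sw}$. Take $u=\langle D_\nu,z_\nu\rangle$, so that $u_{(j)}\approx\rho_0(b_j)$ for all $j$. By $\beta$-conversion $K_r\triangleleft_\nu p=\lambda D\vec z.(\aux r_{\rho_0}\sigma)$, where $\sigma$ maps $b_j$ to $(p\,u)_{(j)}$ for $j<n$ and maps $z_\nu$ to $\tl^n(p\,u)$. For all $j$ and all large $m$,
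\[
\rho_0(b_j)\sigma=(p\,u)_{(j)}\approx\rho_0(\pi(b_j)),\qquad
(\tl^{m-n}z_\nu)\sigma=\tl^m(p\,u)\approx\tl^{\kappa(m)-n}z_\nu .
\]
Other sorts are unaffected. So Lemma~\ref{lemm.aux}(4) applies with $\rho'=\rho_0\pi$, and $K_r\triangleleft_\nu p\approx K_{\pi\act r}$.

From $\Inv\,Q$ we derive $Q\,K_r\Leftrightarrow Q\,(K_r\triangleleft_\nu p)$. By the definition of $\Sym$, it follows that $\hcent\GP\,K_r\Leftrightarrow\GP\,(K_r\triangleleft_\nu p)$. Lemma~\ref{lemm.approx} now gives $r\sim\pi\act r$.

\emph{Step 2: permutations with $\pi(B)\subseteq B$.} For each $\nu$ we have $\pi(b_j)=b_{j+c_\nu}$ for large $j$. Here $c_\nu\geq0$, since for large $m$ the first $m$ atoms are mapped injectively into the first $m+c_\nu$. Let $s$ be the composite of the $s_\nu^{c_\nu}$; without shift, $s=\mathit{id}$. By Lemma~\ref{lemm.extend}, $\pi$ agrees on $B$ with $\pi'\circ s$ for some finite $\pi'$ with $\nontriv(\pi')\subseteq B$. Such a $\pi'$ is a composite of swappings $(b_i\ b_{i+1})$. Every generator maps $B$ into $B$, so repeated use of Step~1 gives $r\sim\pi\act r$.

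\emph{Step 3: permutations with $\pi(\fa(r))\subseteq B$.} Without shift, apply Lemma~\ref{lemm.extend} to the identity and $j=\pi|_{\fa(r)}$. This gives $\pi'$ with $\nontriv(\pi')\subseteq B$ and $\pi'\act r=\pi\act r$, and Step~2 applies to $\pi'$. With shift, let $\gamma$ be a product of negative powers of the $\shift_\nu$ that maps $B\cup\pi(B)$ into $\Adown$. By Step~2, $r\sim(\gamma\circ\pi)\act r$ and $\pi\act r\sim\gamma\act(\pi\act r)$. Hence $r\sim\pi\act r$.
\end{proof}

\begin{thrm}[Soundness]
\label{thrm.sound}
In each of the three logics, if $D$ covers $\Phi$ and $\Psi$ and $\Phi\bcent\Psi$, then $\Tr\Phi\hcent\Tr\Psi$.
\end{thrm}
\begin{proof}
Fix a derivation. Reading the rules upwards, every proposition in it has the form $\phi\theta$ with $\phi$ covered. In particular its bound unknowns are regular and its free atoms are in $B$. We show by induction that $\Pair,\aux{\Phi'}\hcent\aux{\Psi'}$ for each sequent $\Phi'\vdash\Psi'$ of the derivation.
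\begin{itemize}
\item (Ax) is Proposition~\ref{prop.equivar}, or the HOL axiom rule for restricted PNL.
\item ($\bot$L), ($\limp$L), ($\limp$R) and ($\forall$R) become the same rules in HOL. The side-condition of ($\forall$R) is preserved by Lemma~\ref{lemm.aux}(2).
\item For ($\forall$L), let the principal proposition be $(\forall X.\phi)\theta$ and the witness $r$, with $X$ fresh for $\theta$ and $r$. The premise contains $\phi\theta'$, where $\theta'$ extends $\theta$ by $X\mapsto r$. By Lemma~\ref{lemm.inst},
\[
\aux{(\forall X.\phi)\theta}\approx\forall X.(\Tr\phi\hat\theta)
\qquad\text{and}\qquad
\aux{\phi\theta'}\approx(\Tr\phi\hat\theta)[X{:=}\lambda D_X\vec z.\aux r_{\rho_0}] .
\]
Use ($\forall$L) in HOL and Lemma~\ref{lemm.approx}.
\end{itemize}
By Lemma~\ref{lemm.inst} with the empty substitution, $\Pair,\Tr\Phi\hcent\Tr\Psi$. For restricted PNL the hypothesis $\Pair$ is absent and we are done.

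For the other logics we discharge it. Let $v(\phi)$ be the truth-value obtained by erasing quantifiers and making every $\tf P(r)$ true. Permutation and substitution do not change $v$. So by induction on the derivation, $v(\phi)=0$ for some $\phi\in\Phi$ or $v(\psi)=1$ for some $\psi\in\Psi$. Now $\neg\Pair\hcent\Sym\,g\,K$ for all $g$ and $K$. By induction on $\phi$ it follows that $\neg\Pair\hcent\Tr\phi$ if $v(\phi)=1$, and $\neg\Pair\hcent\neg\Tr\phi$ if $v(\phi)=0$. Hence $\neg\Pair,\Tr\Phi\hcent\Tr\Psi$, and we conclude by cut.
\end{proof}

\section{Semantics}
\label{sect.sem}

Fix a set $\mathcal U$ of sorts that contains all name and base sorts. A \textbf{$\mathcal U$-term} is a term whose unknowns and blanks have sorts in $\mathcal U$, and similarly for propositions. In this section and the next, all terms are $\mathcal U$-terms and all unknowns have sorts in $\mathcal U$.

\subsection{The underlying sets}

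\begin{defn}
\label{defn.names}
For each $\nu$ let $M_\nu$ be a set of cardinality $\mathfrak c=2^{\aleph_0}$. Choose a bijection $\seq:M_\nu\to M_\nu^{\mathbb N}$ and an element $*_\nu\in M_\nu$.

For $S\subseteq\A$, let $E_S$ be the set of maps $e$ on $S$ that send atoms of each sort $\nu$ into $M_\nu$. These maps need not be injective. Write $E$ for $E_\A$.

For each unknown $Z$ of sort $\nu$ choose an injection $\inj_Z:E_{\pmss(Z)}\to M_\nu$, in such a way that distinct unknowns have disjoint ranges. This is possible because there are countably many unknowns and each $E_{\pmss(Z)}$ has cardinality $\mathfrak c$.
\end{defn}

\begin{defn}
\label{defn.sets}
For the other sorts, let the $M_\alpha$ be the least sets such that $M_\alpha$ is the disjoint union of $M^0_\alpha$ and $M^+_\alpha$, where
\[
M^0_\tau=\coprod_{\tf f:(\alpha)\tau}M_\alpha,\qquad
M^0_{(\alpha_1,\dots,\alpha_n)}=\prod_iM_{\alpha_i},\qquad
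M^0_{[\nu]\alpha}=\{\text{all functions }M_\nu\to M_\alpha\},
\]
\[
M^+_\alpha=\{*_\alpha\}\sqcup\coprod_{\sort(Z)=\alpha}E_{\pmss(Z)}\ \text{ if }\alpha\in\mathcal U,\qquad M^+_\alpha=\varnothing\ \text{ otherwise}.
\]
Write $\inj_{\tf f}$ and $\inj_Z$ for the injections of the summands.
\end{defn}

The exponents $M_\nu$ are fixed in advance, so this definition is monotone, and its transfinite iteration stops by stage $\mathfrak c^+$. The \textbf{rank} of an element is the first stage at which it appears; elements of $M_\nu$ have rank $0$. The components of an element of $M^0_\alpha$, including the values of a function, have smaller rank than the element. Every $M_\alpha$ is nonempty, and every $M_\tau$ is infinite.

\begin{defn}
For $F:E\to M_\alpha$ define $(\pi\act F)(e)=F(e\circ\pi)$. This is a group action. Let $\dep(F)$ be the set of atoms $a$ such that $F(e)\neq F(e')$ for some $e$ and $e'$ that differ only at $a$. Call $F$ \textbf{small} when $\dep(F)$ is contained in a permission set. The \textbf{rank} of $F$ is the least rank of a value of $F$.
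\end{defn}

Note that $\dep(\pi\act F)=\pi(\dep(F))$, and that $\pi\act F$ and $F$ have the same set of values, hence the same rank.

\subsection{Interpretation of PNL terms}

\begin{defn}
An \textbf{assignment} $\varsigma$ gives each unknown $X$ an arbitrary function $\varsigma(X):E_{\pmss(X)}\to M_{\sort(X)}$. For $r:\alpha$ define $\den r_\varsigma:E\to M_\alpha$ by
\begin{align*}
\den a_\varsigma(e)&=e(a)
&\den{\pi\act X}_\varsigma(e)&=\varsigma(X)\bigl((e\circ\pi)|_{\pmss(X)}\bigr)
\\
\den{*_\alpha}_\varsigma(e)&=*_\alpha
&\den{[a]r}_\varsigma(e)&=\bigl(v\mapsto\den r_\varsigma(e[a{:=}v])\bigr)
\\
\den{\tf f(r)}_\varsigma(e)&=\inj_{\tf f}(\den r_\varsigma(e))
&\den{(r_1,\dots,r_n)}_\varsigma(e)&=(\den{r_1}_\varsigma(e),\dots,\den{r_n}_\varsigma(e)).
\end{align*}
The \textbf{canonical assignment} is $\varsigma_0(Z)=\inj_Z$.
\end{defn}

Just as in Lemma~\ref{lemm.aux}(1--3), we have $\den{\pi\act r}_\varsigma=\pi\act\den r_\varsigma$, the value $\den r_\varsigma(e)$ depends only on $e|_{\fa(r)}$, and $\alpha$-equivalence is respected. In particular $\den r_\varsigma$ is small.

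\begin{lemm}
\label{lemm.leaves}
Call terms of the form $a$ or $\pi\act Z$ \textbf{leaves}. Under $\varsigma_0$, distinct leaves of the same sort denote distinct functions, and no leaf denotes a constant function.
\end{lemm}
\begin{proof}
Distinct atoms denote distinct projections, and these are onto $M_\nu$. The function $\den{\pi\act Z}_{\varsigma_0}$ has the same range as $\inj_Z$. This range is infinite, is not all of $M_{\sort(Z)}$, and determines $Z$. Finally, suppose $\den{\pi\act Z}_{\varsigma_0}=\den{\pi'\act Z}_{\varsigma_0}$. As $\inj_Z$ is injective, $e(\pi(a))=e(\pi'(a))$ for all $e$ and all $a\in\pmss(Z)$. So $\pi$ and $\pi'$ agree on $\pmss(Z)$, and $\pi\act Z=\pi'\act Z$.
\end{proof}

\subsection{Reading functions back as terms}

The next definition keeps the structure common to all the values of a function, and leaves a blank where there is none. It resembles the least general generalisation of a family of terms \cite{Plo70}.

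\begin{defn}
\label{defn.h}
For a small $F:E\to M_\alpha$ define a term $h(F):\alpha$ by recursion on rank.
\begin{enumerate}
\item If $F=\den l_{\varsigma_0}$ for a leaf $l$, then $h(F)=l$.
\item If $F=\inj_{\tf f}\circ F'$, then $h(F)=\tf f(h(F'))$.
\item If $\alpha$ is a tuple sort and all values of $F$ are in $M^0_\alpha$, then $h(F)=(h(F_1),\dots,h(F_n))$, where the $F_i$ are the components of $F$.
\item If $\alpha=[\nu]\alpha'$ and all values of $F$ are in $M^0_\alpha$, then $h(F)=[a]\,h(F@a)$, where $a\in\A_\nu\setminus\dep(F)$ and
\[
(F@a)(e)=F(e)(e(a)).
\]
\item Otherwise $h(F)=*_\alpha$.
\end{enumerate}
\end{defn}

\begin{lemm}
\label{lemm.h}
$h(F)$ is a well-defined $\mathcal U$-term, \ $\fa(h(F))\subseteq\dep(F)$, \ and $h(\pi\act F)=\pi\act h(F)$.
\end{lemm}
\begin{proof}
The cases are mutually exclusive, and case~5 arises only if $\alpha\in\mathcal U$. The functions $F$ and $\pi\act F$ fall under the same case. We prove the three claims together by induction on rank.

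In case~1 the leaf is unique by Lemma~\ref{lemm.leaves}. Injectivity of the $\inj_Z$ gives $\dep(F)=\fa(l)$, and $\pi\act F$ is denoted by the leaf $\pi\act l$. Case~5 is trivial. In cases 2 and~3 the functions $F'$ and $F_i$ have smaller rank than $F$, and their dependencies lie in $\dep(F)$, so the claims follow from the inductive hypothesis.

In case~4 an atom $a$ exists because $F$ is small. We have $\dep(F@a)\subseteq\dep(F)\cup\{a\}$, so $F@a$ is small. Evaluating at an $e$ where the rank of $F$ is attained shows that $F@a$ has smaller rank. By the inductive hypothesis $\fa([a]h(F@a))\subseteq\dep(F)$. Direct calculation gives
\[
\pi\act(F@a)=(\pi\act F)@\pi(a).\tag{$\dagger$}
\]
Let $b$ be another choice of atom. Since $a,b\notin\dep(F)$ we have $(b\ a)\act F=F$, so $F@b=(b\ a)\act(F@a)$ by ($\dagger$). By the inductive hypothesis $h(F@b)=(b\ a)\act h(F@a)$ and $b\notin\fa(h(F@a))$. Hence $[b]h(F@b)=[a]h(F@a)$, and the choice does not matter. To compute $h(\pi\act F)$ choose the atom $\pi(a)$. Then ($\dagger$) and the inductive hypothesis give $h(\pi\act F)=[\pi(a)]\pi\act h(F@a)=\pi\act h(F)$.
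\end{proof}

\begin{prop}
\label{prop.readback}
For an assignment $\varsigma$ put $\theta_\varsigma(X)=h(\den X_\varsigma)$. Then $\theta_\varsigma(X):X$, and
\[
h(\den r_\varsigma)=r\theta_\varsigma ,
\]
where we restrict $\theta_\varsigma$ to the free unknowns of the expression it is applied to. In particular $h(\den r_{\varsigma_0})=r$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemm.h}, $\fa(\theta_\varsigma(X))\subseteq\dep(\den X_\varsigma)\subseteq\pmss(X)$. We prove the equation by induction on $r$.
\begin{itemize}
\item \emph{The cases $a$, $\tf f(r)$ and $(r_1,\dots,r_n)$.} These are cases 1, 2 and 3 of Definition~\ref{defn.h}.
\item \emph{The case $*_\alpha$.} The denotation is constant, so case~1 does not apply by Lemma~\ref{lemm.leaves}. Nor do cases 2--4, so we obtain $*_\alpha$.
\item \emph{The case $\pi\act X$.} By Lemma~\ref{lemm.h}, $h(\pi\act\den X_\varsigma)=\pi\act\theta_\varsigma(X)$.
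\item \emph{The case $[a]r$.} For $F=\den{[a]r}_\varsigma$ we have $a\notin\dep(F)$ and $F@a=\den r_\varsigma$. So $h(F)=[a](r\theta_\varsigma)$.
\end{itemize}
Finally, $\theta_{\varsigma_0}(X)=X$ by case~1 of Definition~\ref{defn.h}.
\end{proof}

\section{Interpretation of HOL}
\label{sect.interp}

Fix a set $\mathcal T$ of propositions of the form $\tf P(r)$. Unless the logic is restricted PNL, assume $\mathcal T$ is closed under permutations.

\subsection{Interpretation of types and constants}

For $e\in E$ let $e[R_\nu]=\seq^{-1}(e(b_n),e(b_{n+1}),\dots)$, and let $e[R]$ list these elements. For a regular $X$, the map $e|_{\pmss(X)}\mapsto(e(D_X),e[R])$ is a bijection from $E_{\pmss(X)}$ to the set of all argument lists for the HOL variable $X$.

\begin{defn}
\label{defn.H}
Define a model $\mathcal H$ in the sense of Definition~\ref{defn.holmodel} as follows. A type $\tr\alpha$ denotes $M_\alpha$; this is unambiguous because $\tr{\text{-}}$ is injective on sorts. Every other product or function type denotes the full product or function space.
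\begin{itemize}
\item $\gf$ denotes $\inj_{\tf f}$.
\item $\hd$, $\tl$ and $\langle\text{-},\text{-}\rangle$ denote head, tail and prefixing of sequences, transported along $\seq$.
\item $\gP$ maps $K$ to $1$ if and only if $\tf P(h(F_K))\in\mathcal T$, where $F_K(e)=K\ e(D)\ e[R]$.
\end{itemize}
\end{defn}

The function $F_K$ is small because $\dep(F_K)\subseteq B$. If $\mathcal U$ contains only the name and base sorts then $\mathcal H$ is standard.

\begin{lemm}
\label{lemm.G}
$\GP$ and $\gP$ have the same denotation in $\mathcal H$.
\end{lemm}
\begin{proof}
For restricted PNL there is nothing to prove. Otherwise, note first that $\Pair$ is true in $\mathcal H$. We show that $\Inv\,\gP$ is true.

Suppose $\Gen_\nu\,p$ holds. Instantiate $W$ with the set of denotations of the $\tf{lift}^i\,\tf{sw}$, together with those of the $\tf{lift}^i\,\tl$ if shift is present. We find that $p$ is one of these. So $\seq(p(v))=\seq(v)\circ\kappa$ for all $v$, where $\kappa$ is either the transposition of $i$ and $i+1$, or (with shift) the increasing map $\mathbb N\to\mathbb N$ that omits just $i$. By Lemma~\ref{lemm.extend} there is a permutation $\pi$ that maps each $b^\nu_j$ to $b^\nu_{\kappa(j)}$ and fixes the atoms of other sorts. Unfolding $\triangleleft_\nu$ gives $F_{K\triangleleft_\nu p}(e)=F_K(e\circ\pi)$. By Lemma~\ref{lemm.h}, $h(F_{K\triangleleft_\nu p})=\pi\act h(F_K)$. As $\mathcal T$ is closed under permutations, $\gP$ takes the same value at $K$ and at $K\triangleleft_\nu p$.

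Thus $\gP$ is itself the least invariant predicate containing $\gP$.
\end{proof}

\subsection{Interpretation of translated terms}

For a HOL valuation $\varrho$ and $e\in E$, write $\varrho_e$ for $\varrho[D{:=}e(D),\ \vec z{:=}e[R]]$. Define an assignment $\varsigma_\varrho$ by
\[
\varsigma_\varrho(X)(e|_{\pmss(X)})=\varrho(X)\ e(D_X)\ e[R]
\]
for regular $X$, and $\varsigma_\varrho(X)=\varsigma_0(X)$ for other $X$. Function types contain all functions, so for a regular $X$ every function $E_{\pmss(X)}\to M_{\sort(X)}$ is $\varsigma_\varrho(X)$ for some choice of $\varrho(X)$.

\begin{lemm}
\label{lemm.square}
If $D$ covers $r$ then $\den{\tr r}_{\varrho_e}=\den r_{\varsigma_\varrho}(e)$ for every $e\in E$.
\end{lemm}
\begin{proof}
By induction on $r$. For $[a]r$ we have $a\in D$, so $\varrho_e[a{:=}v]=\varrho_{e[a:=v]}$ and the inductive hypothesis applies.

For $\pi\act X$, observe that under $\varrho_e$ the term $\rho_0(b)$ denotes $e(b)$ for every $b\in B$. Since $\pi(\pmss(X))\subseteq B$, the list $(\rho_0\pi)(D_X)$ denotes $(e\circ\pi)(D_X)$. For the same reason $(\rho_0\pi)[R_\nu]$ denotes the element whose sequence has $j$th entry $e(\pi(b_{n+j}))$, and this is $(e\circ\pi)[R_\nu]$. The other cases are immediate.
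\end{proof}

\section{Completeness of the translation}
\label{sect.complete}

\subsection{The completeness proof}

Define $\mathcal T\vDash\phi$ for $\mathcal U$-propositions as follows: $\tf P(r)$ is true when it is in $\mathcal T$, the connectives are classical, and $\forall X.\phi$ is true when $\phi[X{:=}r]$ is true for every $\mathcal U$-term $r:X$, blanks allowed. Write $\theta_\varrho$ for $\theta_{\varsigma_\varrho}$.

\begin{lemm}
\label{lemm.truth}
Suppose $D$ covers the $\mathcal U$-proposition $\phi$. Then $\den{\Tr\phi}_\varrho=1$ in $\mathcal H$ if and only if $\mathcal T\vDash\phi\theta_\varrho$.
\end{lemm}
\begin{proof}
By induction on the size of $\phi$, for all $\varrho$. The cases of $\bot$ and $\limp$ are immediate.
\begin{itemize}
\item \emph{The case $\tf P(r)$.} Let $K=\den{\lambda D\vec z.\tr r}_\varrho$. By Lemma~\ref{lemm.square}, $F_K=\den r_{\varsigma_\varrho}$. By Proposition~\ref{prop.readback}, $h(F_K)=r\theta_\varrho$. Now use Lemma~\ref{lemm.G} and the interpretation of $\gP$.
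\item \emph{The case $\forall X.\phi$.} Let $\theta$ be $\theta_\varrho$ restricted to the free unknowns of $\forall X.\phi$, and take $X$ fresh for $\theta$. For a value $v$ of the HOL variable $X$, put $r_v=\theta_{\varrho[X:=v]}(X)$. By the inductive hypothesis, $\den{\Tr\phi}_{\varrho[X:=v]}=1$ if and only if $\mathcal T\vDash(\phi\theta)[X{:=}r_v]$.

It remains to see that the $r_v$ are exactly the $\mathcal U$-terms $r:X$. Each $r_v$ is such a term by Proposition~\ref{prop.readback}. Conversely, if $r:X$ then $\den r_{\varsigma_0}(e)$ depends only on $e|_{\pmss(X)}$. So there is a $v$ with $\den X_{\varsigma_{\varrho[X:=v]}}=\den r_{\varsigma_0}$, and then $r_v=h(\den r_{\varsigma_0})=r$.\qedhere
\end{itemize}
\end{proof}

Call a sequent \textbf{plain} when each of its unknowns, free or bound, has a name sort or a base sort. Its terms may still contain abstractions and tuples.

\begin{prop}
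\label{prop.complete}
In each of the three logics, suppose $D$ covers $\Phi$ and $\Psi$, and $\Phi\bcent\Psi$ fails. Then $\Tr\Phi\hcent\Tr\Psi$ is false under some valuation in a model in which every $\mu_\nu$ and $\mu_\tau$ is infinite. If the sequent is plain then the model can be taken standard.
\end{prop}
\begin{proof}
Let $\mathcal U$ consist of the name sorts, the base sorts, and the sorts of the unknowns in the sequent. Lemma~\ref{lemm.hintikka} gives a set $\mathcal T$ that makes all of $\Phi$ true and all of $\Psi$ false. Build $\mathcal H$ from $\mathcal U$ and $\mathcal T$, and choose $\varrho$ with $\varsigma_\varrho=\varsigma_0$. Then $\theta_\varrho$ is the identity, and Lemma~\ref{lemm.truth} gives the result.
\end{proof}

\begin{thrm}[Main theorem]
\label{thrm.main}
Let $\Phi\vdash\Psi$ be a sequent of full PNL, or of restricted PNL, and let $D$ be any list that covers it. Then
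\[
\Phi\vdash\Psi\qquad\text{if and only if}\qquad\Tr\Phi\hcent\Tr\Psi .
\]
If the sequent is plain, then both are equivalent to validity of the translated sequent in all standard models in which every $\mu_\nu$ and $\mu_\tau$ is infinite.
\end{thrm}
\begin{proof}
By Theorem~\ref{thrm.sound}, derivability in PNL implies derivability in HOL, which implies validity in every model. If $\Phi\vdash\Psi$ fails then $\Phi\bcent\Psi$ fails by Lemma~\ref{lemm.blanks}, and Proposition~\ref{prop.complete} gives a countermodel.
\end{proof}

\subsection{Stronger logics and weaker translations}

Plainness cannot simply be dropped from the last part of Theorem~\ref{thrm.main}. Suppose $Z$ has a pair sort and all permission sets are equal. Then $\forall X.\forall Y.\tf P(X,Y)\vdash\tf P(Z)$ is not derivable, because $Z$ is not syntactically a pair, yet its translation holds in every standard model. The remedy is to mark tuples and abstractions.

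\begin{defn}
The \textbf{boxed translation} gives every sort $\alpha$ its own base type $\tr\alpha=\mu_\alpha$. It has a constant $\tf{box}$ of type $(\mu_{\alpha_1},\dots,\mu_{\alpha_n})\to\mu_{(\alpha_1,\dots,\alpha_n)}$ for each tuple sort, and one of type $(\mu_\nu\to\mu_\alpha)\to\mu_{[\nu]\alpha}$ for each abstraction sort. It applies $\tf{box}$ to the right-hand sides of the tuple and abstraction clauses of Definition~\ref{defn.terms}, and is otherwise unchanged.
\end{defn}

\begin{corr}
\label{corr.box}
For the boxed translation, all of Theorem~\ref{thrm.main} holds without assuming that the sequent is plain.
\end{corr}
\begin{proof}
Insert $\tf{box}$ in the same two clauses of $\aux{\text{-}}$. It is a constant, so the proofs in Section~\ref{sect.trans} carry it along as they do $\gf$. In Definition~\ref{defn.H}, let $\mu_\alpha$ denote $M_\alpha$ and let $\tf{box}$ denote the inclusion of $M^0_\alpha$ in $M_\alpha$. Lemmas~\ref{lemm.G}, \ref{lemm.square} and~\ref{lemm.truth} hold with the same proofs. No product or function type is now of the form $\tr\alpha$, so $\mathcal H$ is standard for every $\mathcal U$.
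\end{proof}

\begin{corr}
Let $\vdash'$ be any extension of $\hcent$ that is sound for standard models with infinite base types other than $o$; for instance, HOL with extensionality, infinity and choice. Then for full and for restricted PNL, $\Phi\vdash\Psi$ if and only if $\Tr\Phi\vdash'\Tr\Psi$, provided that the sequent is plain or the translation is boxed.
\end{corr}
\begin{proof}
The relation $\vdash'$ lies between $\hcent$ and validity in these models. Use Theorem~\ref{thrm.main} and Corollary~\ref{corr.box}.
\end{proof}

\begin{rmrk}
\label{rmrk.factorial}
Dowek and Gabbay consider listing all $n!$ permuted instances of a proposition, and reject this on grounds of size. In our setting it would mean replacing $\GP\,K$ with the conjunction of $\gP(\lambda D\vec z.\,K\ \pi(D)\ \vec z)$ over all permutations $\pi$ of $D$. That translation is not even sound for full PNL.

Take $\tf{nil}:()\tau$, \ $\tf{cons}:(\nu,\tau)\tau$, \ $\tf Q:\tau$, an atom $a\in\A_\nu\setminus\Adown$, and unknowns with permission set $\Adown$. For every $m$, full PNL derives
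\[
\tf Q(\tf{nil}),\ \ \forall X.(\tf Q(X)\limp\tf Q(\tf{cons}(a,X)))\ \vdash\ \exists Y_1\dots Y_m.\,\tf Q(\tf{cons}(Y_1,\dots\tf{cons}(Y_m,\tf{nil})\dots)):
\]
prefix $a$ to the current list, swap it with an unused atom of $\Adown$, and repeat. Any $D$ containing $a$ covers all of these sequents. Let $\mathcal T$ consist of the $\tf Q(l)$ where $l$ is a list of distinct atoms from $D$. Then $\mathcal T$ refutes the sequent when $m>|D|$. Form $\mathcal H$ as for restricted PNL. Since $\mathcal T$ is closed under the permutations of $D$, Lemma~\ref{lemm.h} shows that the conjunction has the same value as $\tf g_{\tf Q}\,K$. By Lemma~\ref{lemm.truth} the translated sequent is not valid.
\end{rmrk}

\section{Shift}
\label{sect.shift}

In this section the logic is PNL with shift \cite{DG12b}. By Theorem~\ref{thrm.sound} and Proposition~\ref{prop.complete}, for covered sequents
\begin{equation}
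\label{eq.star}
\Phi\bcent\Psi\qquad\text{if and only if}\qquad\Tr\Phi\hcent\Tr\Psi .
\end{equation}
However, $\bcent$ is now strictly stronger than $\vdash$, because the logic can assert that nothing is fixed by $\shift$.

\subsection{Why guards are needed}

\begin{prop}
\label{prop.guards}
Let $\sort(X)=\nu$ and $\tf E:(\nu,\nu)$. The sequent
\[
\forall X.\tf E(X,X),\ \ \forall X.\neg\tf E(X,\shift_\nu\act X)\ \vdash\ \bot
\]
has no derivation without blanks. Consider any translation to HOL that commutes with $\bot$, $\limp$ and $\forall$, sends each $\pi\act X$ to the variable $X$ applied to a fixed number of arguments, and translates $\tf E(r,s)$ by placing the translations of $r$ and $s$ in a fixed context not mentioning $X$. Then the translated sequent is derivable, so the translation is not complete.
\end{prop}
\begin{proof}
Every blank-free $r:\nu$ has a free atom of sort $\nu$, so $\shift_\nu\act r\neq r$. Thus the sequent is false in the term model whose domain is the blank-free terms and in which $\tf E$ is equality. By Lemma~\ref{lemm.termsound} it is not derivable.

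In HOL, instantiate both quantifiers with $\lambda\vec x.y$ for a fresh variable $y$. The two atomic propositions become $\beta$-equivalent, which gives $\bot$.
\end{proof}

\subsection{The guarded translation}

We relativise the quantifiers, inside PNL, to a predicate whose intended meaning is `contains no blank'.

\begin{defn}
Fix a blank-free sequent $\Phi\vdash\Psi$, and let $\Sigma$ be its finite set of relevant sorts (Definition~\ref{defn.relevant}). Add a proposition-former $\Tm:\alpha$ for each $\alpha\in\Sigma$. Let $\phi^g$ be the result of replacing every $\forall X.\psi$ in $\phi$ by $\forall X.(\Tm(X)\limp\psi)$.

Choose $a_\nu\in\A_\nu\cap\Adown$ for each $\nu$. Let $\Delta$ consist of $\Tm(Y)$ for each free unknown $Y$ of the sequent, together with the following propositions, at all sorts for which they are well-formed. All bound unknowns here have permission set $\Adown$.
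\[
\begin{gathered}
\Tm(a_\nu)\qquad\exists X.\Tm(X)\qquad\forall X.(\Tm(X)\limp\Tm(\tf f(X)))\qquad\forall X.(\Tm(X)\limp\Tm([a_\nu]X))
\\
\forall X_1\dots X_n.(\Tm(X_1)\limp\dots\limp\Tm(X_n)\limp\Tm((X_1,\dots,X_n)))
\end{gathered}
\]
\end{defn}

\begin{lemm}
\label{lemm.relativise}
$\Phi\vdash\Psi$ if and only if $\Delta,\Phi^g\bcent\Psi^g$.
\end{lemm}
\begin{proof}
Suppose $\Phi\vdash\Psi$ fails. Lemma~\ref{lemm.hintikka} gives a countermodel $(\mathcal N,\mathcal T)$, where $\mathcal N$ is the set of all blank-free terms. Enlarge the domain to all terms, and add to $\mathcal T$ the propositions $\Tm(r)$ with $r$ blank-free. In the new model $\Delta$ is true, and $\phi^g$ has the value that $\phi$ had in the old one. By Lemma~\ref{lemm.termsound}, $\Delta,\Phi^g\bcent\Psi^g$ fails.

Conversely, suppose $\Delta,\Phi^g\bcent\Psi^g$ fails. Lemma~\ref{lemm.hintikka} gives a countermodel whose domain is the set of all terms. Let $\mathcal T$ be its set of true atomic propositions and let $\mathcal N=\{r\mid\Tm(r)\in\mathcal T\}$. Then $(\mathcal N,\mathcal T)$ makes $\Phi$ true and $\Psi$ false, and $\mathcal N$ contains the free unknowns of the sequent. By Lemma~\ref{lemm.termsound} it suffices to show that $\mathcal N$ is $\Sigma$-closed.

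The set $\mathcal N$ is closed under permutations because $\mathcal T$ is. So it contains every atom. Given finitely many terms and a permission set $S$, some product of negative powers of the $\shift_\nu$ moves all their free atoms into $S$. With $S=\Adown$, the propositions in $\Delta$ then give closure under term-formers and tuples: permute, apply $\Delta$, and permute back. For $[b]r$, move $\fa(r)\cup\{b\}$ into $\Adown$, swap the image of $b$ with $a_\nu$, and argue in the same way. Finally, take a witness for $\exists X.\Tm(X)$ and let $S$ be arbitrary. This shows that $\mathcal N$ contains some $r:Y$ for every $Y$ with sort in $\Sigma$.
\end{proof}

\begin{thrm}
\label{thrm.shift}
Let $\Phi\vdash\Psi$ be a sequent of PNL with shift, and let $D$ cover $\Delta$, $\Phi^g$ and $\Psi^g$. Then
\[
\Phi\vdash\Psi\qquad\text{if and only if}\qquad\Tr\Delta,\Tr{\Phi^g}\hcent\Tr{\Psi^g}.
\]
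For the boxed translation, both are also equivalent to validity in all standard models with infinite base types other than $o$.
\end{thrm}
\begin{proof}
Combine Lemma~\ref{lemm.relativise} with \eqref{eq.star}. For the last claim use the boxed forms of Theorem~\ref{thrm.sound} and Proposition~\ref{prop.complete}, as in the proof of Corollary~\ref{corr.box}.
\end{proof}

\section{Conclusions}

Full PNL is, up to the translation of Definition~\ref{defn.props}, a fragment of HOL. In HOL the whole difference between restricted and full PNL is the replacement of $\gP$ by the closed term $\Sym\,\gP$.

The hypothesis in \cite[Subsection~9.2]{DG11} is informal, so we should say in what sense it fails. Our translation does state an invariance property, inside $\Sym$. But that statement has size linear in $D$, does not depend on the term to which the predicate is applied, and needs no extension of HOL, in particular no $\nabla$. Freshness and distinctness of atoms are never mentioned.

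\subsection{The translation in perspective}

The translation of terms comes from work on unification by Levy and Villaret \cite{LV12} and by Dowek, Gabbay and Mulligan \cite{DGM10}. Its extension to propositions, and the plan of proving completeness by turning a model of PNL into a model of HOL, are due to Dowek and Gabbay \cite{DG11,DG12a}. Their models are built from renaming sets and have small function spaces, so that exotic functions are absent. Ours contain all functions, and Proposition~\ref{prop.readback} makes the exotic ones harmless.

Gacek \cite{Gac10} translates $\alpha$Prolog specifications into a logic with $\nabla$. He raises variables and pushes the binders for names down to the atomic formulas, much as we do with $\lambda D$. The local signatures of Miller and Tiu \cite{MT05} play a similar role. In Gacek's translation the symmetry of names is supplied by the target logic.

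Miculan, Scagnetto and Honsell \cite{MSH05} translate an intuitionistic nominal logic into the calculus of inductive constructions, extended with the axioms of the Theory of Contexts. That translation is sound, but the target proves sequents which the source does not.

Gabbay \cite{Gab12} studies how far nominal reasoning depends on the size of supports in a model. Lemma~\ref{lemm.blanks} and Proposition~\ref{prop.guards} are observations of a related kind: PNL can rule out elements with empty support only when it has $\shift$.

\subsection{Future work}

The translation depends on a finite list $D$, as does that of \cite{DG11}, and we have treated only finite sequents. Excluded middle is used to discharge $\Pair$, and the models are two-valued, so an intuitionistic version would need a further argument. The completeness proof is semantic. It gives no bound on the length of a PNL derivation in terms of a HOL derivation of its translation.

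\appendix

\section{Soundness and completeness of PNL with respect to term models}
\label{sect.app}

These are the familiar arguments for first-order logic, and they apply to all three versions of PNL. We include them because we need to allow blanks and to control the sorts of unknowns.

\subsection{Validity and soundness}

\begin{defn}
A \textbf{term model} is a pair $(\mathcal N,\mathcal T)$. The \textbf{domain} $\mathcal N$ is a set of terms. The set $\mathcal T$ consists of propositions $\tf P(r)$, and is closed under permutations unless the logic is restricted PNL.

Truth is defined by induction on the number of connectives and quantifiers: $\tf P(r)$ is true when it is in $\mathcal T$, the connectives are classical, and $\forall X.\phi$ is true when $\phi[X{:=}r]$ is true for every $r\in\mathcal N$ with $r:X$.
\end{defn}

\begin{defn}
\label{defn.relevant}
The set $\Sigma$ of \textbf{relevant sorts} of a sequent is the least set that is closed under taking components and contains the name and base sorts, the argument sorts of the term- and proposition-formers, and the sorts of the free and bound unknowns of the sequent.

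Call $\mathcal N$ \textbf{$\Sigma$-closed} when it contains all atoms, is closed under permutations, is closed under term-formers, tuples and abstractions whenever the result has a sort in $\Sigma$, and contains some $r:X$ for every $X$ with sort in $\Sigma$.
\end{defn}

\begin{lemm}
\label{lemm.termsound}
Suppose $(\mathcal N,\mathcal T)$ is a term model, $\mathcal N$ is $\Sigma$-closed, and $\Phi\vdash\Psi$. If $\theta$ maps every free unknown of the sequent into $\mathcal N$, then some member of $\Phi\theta$ is false or some member of $\Psi\theta$ is true. The same holds for $\bcent$ if $\mathcal N$ contains the blanks.
\end{lemm}
\begin{proof}
By induction on the derivation. All terms in it have sorts in $\Sigma$. For (Ax), if $\mathcal T$ is closed under permutations then $\phi$ and $\pi\act\phi$ have the same truth-value; this is an induction using $(\pi\act\phi)[X{:=}r]=\pi\act(\phi[X{:=}r])$. For ($\forall$L) with witness $r$, give any new unknowns of $r$ values in $\mathcal N$. Then $r\theta\in\mathcal N$ and $r\theta:X$. For ($\forall$R), apply the inductive hypothesis to $\theta$ extended by $X\mapsto r$, for each $r\in\mathcal N$ with $r:X$. The propositional rules are immediate.
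\end{proof}

\subsection{Completeness}

\begin{lemm}
\label{lemm.hintikka}
Let $\mathcal U$ be a set of sorts, and suppose $\Phi$ and $\Psi$ consist of $\mathcal U$-propositions. If $\Phi\bcent\Psi$ fails, then some term model whose domain is the set of all $\mathcal U$-terms makes every member of $\Phi$ true and every member of $\Psi$ false. The same holds for $\vdash$ and blank-free syntax.
\end{lemm}
\begin{proof}
The syntax is countable. List all pairs $(\phi,r)$ of a $\mathcal U$-proposition and a $\mathcal U$-term so that each pair occurs infinitely often. Starting from $\Phi$ and $\Psi$, build an increasing chain of underivable sequents. At the step for $(\phi,r)$:
\begin{itemize}
\item If $\phi=\phi_1\limp\phi_2$ is on the left, add $\phi_1$ on the right or $\phi_2$ on the left. By ($\limp$L), one of these choices leaves the sequent underivable.
\item If $\phi=\phi_1\limp\phi_2$ is on the right, add $\phi_1$ on the left and $\phi_2$ on the right.
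\item If $\phi=\forall X.\psi$ is on the left and $r:X$, add $\psi[X{:=}r]$ on the left.
\item If $\phi=\forall X.\psi$ is on the right, add $\psi[X{:=}Y]$ on the right, for a fresh $Y$ with the sort and permission set of $X$.
\end{itemize}
In the last three cases the corresponding rule shows that the sequent remains underivable. Let $\Phi_\infty$ and $\Psi_\infty$ be the unions of the two sides. Let $\mathcal T$ consist of the propositions $\tf P(r)$ in $\Phi_\infty$, together with their images under permutations unless the logic is restricted PNL. By (Ax) no member of $\Psi_\infty$ is in $\mathcal T$, and by ($\bot$L) we have $\bot\notin\Phi_\infty$. Induction on the number of connectives and quantifiers now shows that every member of $\Phi_\infty$ is true and every member of $\Psi_\infty$ is false.
\end{proof}

\end{document}
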